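\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:product}}
\newtheorem*{thmB}{Theorem \ref{thm:few}}
\newtheorem*{thmC}{Theorem \ref{thm:cut}}
\newtheorem*{thmD}{Theorem \ref{thm:large}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\st}{st}

\title[Cohomological rigidity of products]{Cohomological rigidity of products of simple polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Panov and Suh proved that a product of simplices is determined by the cohomology ring of any quasitoric manifold over it. We prove that a product of arbitrary simple polytopes has this property, called \emph{rigidity}, if and only if each factor has it. This answers a question of Amelotte and Briggs. We also show that every simple $n$-polytope which has at most $n+3$ facets and supports a quasitoric manifold is rigid. This bound is sharp for every $n\ge3$. Cutting off any face of a product of simplices also gives a rigid polytope. Finally, for each fixed $r$, almost all polytopes with $n+r$ facets which support a quasitoric manifold are rigid.
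\end{abstract}

\maketitle

\section{Introduction}

A \emph{quasitoric manifold} over a simple $n$-polytope $P$ is a closed $2n$-manifold with a locally standard action of the $n$-torus whose orbit space is $P$. Davis and Januszkiewicz \cite{DJ}, who introduced these manifolds, showed that the cohomology ring of such a manifold is the quotient of the face ring of $P$ by $n$ linear forms. Some information about $P$ is lost in this quotient, as the following example shows. For $n=3$ it appears in \cite{MS} and \cite[Example 1.1]{CPS}.

\begin{example}\label{ex}
Let $n\ge3$ and cut off three vertices of $\Delta^n$, one after another. If all three are vertices of $\Delta^n$, then the resulting polytope has exactly three facets which are simplices. If the second and third vertices are taken on the most recently created facet, then it has exactly two. Both polytopes have $n+4$ facets. Over each of them there is a threefold blow-up of $\mathbb CP^n$ at fixed points, and both blow-ups are diffeomorphic to $\mathbb CP^n\#3\overline{\mathbb CP^n}$.
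\end{example}

\begin{definition}[\cite{MS,CPS}]
We write $P\sim Q$ if some quasitoric manifold over $P$ and some quasitoric manifold over $Q$ have isomorphic graded integral cohomology rings. A simple polytope $P$ is \emph{(cohomologically) rigid} if it supports a quasitoric manifold and $P\sim Q$ implies a combinatorial equivalence $P\approx Q$.
\end{definition}

Choi, Panov and Suh showed that $P\sim Q$ forces the Tor-algebras of the two face rings to be isomorphic. They deduced that products of simplices are rigid \cite[Theorem 5.3]{CPS}, and so are their vertex cuts \cite[Theorem 6.4]{CPS}. Most later results follow the same route. They prove that a polytope is \emph{B-rigid}, that is, determined by its Tor-algebra. This has been done for several classes of $3$-polytopes \cite{CK,FMW1,BEMPP,Er2} and for a class of flag polytopes in higher dimensions \cite{FMW2}.

Amelotte and Briggs \cite{AB} proved that products of B-rigid polytopes are B-rigid, and they left open whether products of rigid polytopes are rigid \cite[Section 4]{AB}. The two questions differ, because Choi and Park \cite{CP} found two rigid $5$-polytopes with $8$ facets and the same Tor-algebra. Our main result, proved in Section~3, settles the second question.

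\begin{thmA}
A product $P_1\times\cdots\times P_s$ of simple polytopes is rigid if and only if every $P_j$ is rigid.
\end{thmA}

The theorem of \cite{CPS} is the case in which each factor has one facet more than its dimension. In Section~4 we find how far this number can be raised.

\begin{thmB}
Every simple $n$-polytope which has at most $n+3$ facets and supports a quasitoric manifold is rigid.
\end{thmB}

By Example~\ref{ex}, the bound cannot be improved for any $n\ge 3$. Polytopes with $n+3$ facets are seldom B-rigid \cite{Bo1,CP}, and those which support a quasitoric manifold were determined by Erokhovets \cite{Er1}. The two polytopes of \cite{CP} were treated there by listing all characteristic matrices modulo $2$. We too work modulo $2$, but no list is needed.

In Section~5 we extend the theorem of \cite{CPS} on vertex cuts to faces of every dimension.

\begin{thmC}
The polytope obtained from a product of simplices by cutting off any one proper face is rigid.
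\end{thmC}

Example~\ref{ex} shows that two cuts cannot be allowed, since the first cut of $\Delta^n$ gives $\Delta^{n-1}\times\Delta^1$. By Theorem~\ref{thm:product}, arbitrary products of the polytopes in the last two theorems are rigid.

Non-rigid polytopes appear once there are $n+4$ facets, but in Section~6 we show that they are rare.

\begin{thmD}
Let $P$ be a simple $n$-polytope with $m=n+r$ facets which supports a quasitoric manifold. If every set of facets with empty intersection has at least $(2^r-1)\lceil\log_2(m+1)\rceil$ members, then $P$ is rigid.
\end{thmD}

It follows that, for fixed $r$, the proportion of non-rigid polytopes among those which have $n+r$ facets and support a quasitoric manifold is $O(\log n/n)$.

All these results concern the orbit polytope. The manifold itself is in general not determined by its cohomology ring \cite{FGIL}.

\section{Rigidity and linear forms}

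Let $P$ be a simple $n$-polytope with facets indexed by $[m]=\{1,\dots,m\}$, and put $r=r(P)=m-n$. The sets of facets with nonempty intersection form a simplicial $(n-1)$-sphere $K_P$. Its minimal non-faces are called the \emph{missing faces} of $P$. Every missing face has at least two elements, and every facet lies in some missing face. The set of facets not containing a given vertex of $P$ will be called a \emph{covertex}. The covertices are the minimal sets which meet every missing face, and each has $r$ elements.

Two facets are \emph{twins} if they lie in the same missing faces. Distinct facets are twins if and only if no covertex contains both. See \cite[Section 3.1]{Bo2}, where such facets are called wedge-equivalent.

Let $\kk$ be $\Z$ or a field, and let $S=\kk[z_1,\dots,z_r]$ with $\deg z_i=1$. Thus our degrees are half the cohomological ones. We write $S_+=(z_1,\dots,z_r)$.

\begin{definition}
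A \emph{$P$-frame} is a family $x=(x_1,\dots,x_m)$ of linear forms in $S$ such that $(x_i)_{i\in U}$ is a basis of $S_1$ for every covertex $U$. For $\sigma\subset[m]$ put $x_\sigma=\prod_{i\in\sigma}x_i$. For a subcomplex $L\subset K_P$, let $I_L(x)$ be the ideal generated by the $x_N$, where $N$ runs over the minimal subsets of $[m]$ which are not faces of $L$. We write $I_P(x)$ when $L=K_P$.
\end{definition}

Facets with proportional forms lie in no common covertex, so they are twins.

The kernel of the map $\kk[v_1,\dots,v_m]\to S$, $v_i\mapsto x_i$, is generated by $n$ linear forms $\theta_1,\dots,\theta_n$. The frame condition says that their coefficient matrix has an invertible maximal minor at every vertex of $P$. In other words, it is a characteristic matrix. We have
\[
A:=S/I_P(x)=\kk[K_P]/(\theta_1,\dots,\theta_n),
\]
where $\kk[K_P]$ is the face ring. For $\kk=\Z$ these rings are exactly the cohomology rings of quasitoric manifolds over $P$. For every $\kk$, the ring $A$ is a free $\kk$-module of finite rank and satisfies Poincar\'e duality. Its top component $A_n\cong\kk$ is generated by $x_\tau$ for any maximal $\tau\in K_P$. See \cite{DJ,BP} for these facts.

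We write $P\sim_\kk Q$ if there are a $P$-frame $x$ and a $Q$-frame $x'$ in the same ring $S$ with $I_P(x)=I_Q(x')$. In that case $P$ and $Q$ have the same $r$ and the same $n$. The ideals contain no linear forms, so an isomorphism of the quotient rings lifts to the polynomial rings. Hence $\sim_\Z$ is the relation $\sim$, and it implies $\sim_\kk$ for every field $\kk$.

\begin{lemma}\label{lem:basic}
Let $\kk$ be a field, $x$ a $P$-frame and $I=I_P(x)$.
\begin{enumerate}
\item Let $L\subset K_P$ be Cohen--Macaulay of dimension $n-1$. Then
\[
\Tor^S(S/I_L(x),\kk)\cong\Tor^{\kk[v_1,\dots,v_m]}(\kk[L],\kk)
\]
as bigraded algebras. The defining generators $x_N$ of $I_L(x)$ are minimal, and their syzygies are generated by the relations $x_{N'\setminus N}\,x_N=x_{N\setminus N'}\,x_{N'}$.
\item If $\sigma\in K_P$, then $I:x_\sigma=I_{\st\sigma}(x)$, where $\st\sigma$ is the star of $\sigma$. This ideal is generated by the products $x_{N\setminus\sigma}$ for the missing faces $N$ of $P$. The Hilbert series of $S/(I:x_\sigma)$ is the $h$-polynomial of the link of $\sigma$. In particular, a set $\sigma\subset[m]$ belongs to $K_P$ if and only if $x_\sigma\notin I$.
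\item Let $e_N$ be the class of $x_N$ in $V=I/S_+I=\Tor_1^S(S/I,\kk)$. For missing faces $N$ and $N'$, the product $e_Ne_{N'}\in\Tor_2^S(S/I,\kk)$ is nonzero if and only if $N\cap N'=\emptyset$ and $N\cup N'$ contains no third missing face.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\theta_i$ form a system of parameters of $\kk[L]$, hence a regular sequence. So free resolutions of $\kk[L]$ remain exact after tensoring with $S$, and minimal ones remain minimal. The isomorphism of algebras is obtained as in \cite[Lemma 3.6]{CPS}. The statement on syzygies comes from the Taylor resolution.

(2) The face ring of $\st\sigma$ is a polynomial ring over the face ring of the link. Hence $S/I_{\st\sigma}(x)$ is an artinian Gorenstein ring with the stated Hilbert series and socle degree $n-|\sigma|$. Multiplication by $x_\sigma$ maps it to $A$. If $\tau\supset\sigma$ is a maximal face, then $x_{\tau\setminus\sigma}$ is sent to $x_\tau\neq0$. So the map is nonzero on the socle, and therefore injective.

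(3) We compute with the Taylor resolution. The product is zero if $N\cap N'\ne\emptyset$, and otherwise it is represented by the pair $\{N,N'\}$. The boundary of a triple of missing faces is a signed sum of those pairs in it which have the same union as the triple. Let $N\cap N'=\emptyset$. If $N\cup N'$ contains a third missing face $N''$, then the boundary of $\{N,N',N''\}$ is $\pm\{N,N'\}$, because $N''$ contains neither $N$ nor $N'$. If it does not, then there is no triple in this multidegree.
\end{proof}

\section{Rigidity of products}

Consider the graph whose nodes are the missing faces of $P$, two of them being adjacent if they intersect. Its components partition $[m]$ and give a join decomposition $K_P=K_1*\cdots*K_s$. Each $K_j$ is a link in $K_P$, so it is dual to a face $P_j$ of $P$, and $P\approx P_1\times\cdots\times P_s$. Every product decomposition of $P$ is obtained by grouping components. Thus the $P_j$ are the \emph{indecomposable factors} of $P$, and they are unique up to order. A factor is a simplex exactly when it has only one missing face. The covertices of $P$ are the unions of covertices of the factors.

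Let $x$ be a $P$-frame and write $I=I_P(x)=I_1+\dots+I_s$, where $I_j$ is generated by the $x_N$ for the missing faces of $P_j$. Choose a covertex of each of $P_2,\dots,P_s$, let $U$ be their union, and put
\begin{equation}\label{eq:bar}
\bar S=S/(x_i:i\in U).
\end{equation}
This is a polynomial ring in $r(P_1)$ variables. The ideals $I_2,\dots,I_s$ map to zero in $\bar S$, and the forms of the facets of $P_1$ map to a $P_1$-frame. Conversely, frames of the factors together give a $P$-frame in the tensor product of their rings. So $P$ has a frame if and only if every factor has one.

The classes $e_N$ form a basis of $V=I/S_+I$. This holds also for $\kk=\Z$, since they generate $V$ and are independent in $V\otimes\Q$. Hence $V=V_1\oplus\dots\oplus V_s$, where $V_j$ is the image of $I_j$.

Now suppose that $I=I_Q(x')$ as well. Let $Q_l$, $I'_l$ and $V'_l$ be the corresponding objects for $Q$. It is known that the Tor-algebra detects product decompositions \cite{AB}. We need the following statement about the summands themselves.

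\begin{lemma}\label{lem:summands}
If $P_j$ is not a simplex, then $V_j=V'_l$ for some factor $Q_l$ which is not a simplex.
\end{lemma}

\begin{proof}
A direct summand of a free abelian group is determined by its rational span, so we may assume that $\kk$ is a field. By Lemma~\ref{lem:basic}(1) and the K\"unneth formula, $\Tor^S(S/I,\kk)$ is the tensor product of the Tor-algebras of the $Q_l$. Therefore the kernel of the multiplication $\bigwedge^2V\to\Tor_2^S(S/I,\kk)$ is contained in $\bigoplus_l\bigwedge^2V'_l$.

Let $N\ne N'$ be intersecting missing faces of $P_j$. Then $e_Ne_{N'}=0$ by Lemma~\ref{lem:basic}(3), so
\[
e_N\wedge e_{N'}=\sum\nolimits_l\omega_l,\qquad \omega_l\in\textstyle\bigwedge^2V'_l.
\]
Regarded as an alternating matrix, the left side has rank $2$. The right side is block diagonal, and each nonzero block has rank at least $2$. Hence only one $\omega_l$ is nonzero, and $e_N,e_{N'}\in V'_l$.

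The missing faces of $P_j$ form a connected graph with at least two nodes, so $V_j\subset V'_l$ for one $l$. Then $\dim V'_l\ge2$, and $Q_l$ is not a simplex. By symmetry $V'_l\subset V_{j'}$ for some $j'$, and necessarily $j'=j$.
\end{proof}

In general the lemma does not give $I_j=I'_l$. It does allow us to exchange one ideal for the other inside the sum, and this is enough.

\begin{proposition}\label{prop:factors}
We have $P\sim_\kk Q$ if and only if the indecomposable factors of $P$ and $Q$ can be matched bijectively so that $P_j\sim_\kk Q_j$ for all $j$.
\end{proposition}

\begin{proof}
Sufficiency follows by taking tensor products. Conversely, let $I=I_P(x)=I_Q(x')$. Lemma~\ref{lem:summands} matches the factors which are not simplices. The quotient of $V$ by the corresponding summands has one basis element of degree $d+1$ for each factor $\Delta^d$. So $P$ and $Q$ have the same simplex factors.

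It remains to show that $V_1=V'_1$ implies $P_1\sim_\kk Q_1$. The ideal $I'_1+I_2+\dots+I_s$ is contained in $I$ and maps onto $V$. By the graded Nakayama lemma,
\[
I'_1+I_2+\dots+I_s=I=I_1+I_2+\dots+I_s .
\]
Passing to the ring $\bar S$ of \eqref{eq:bar}, we obtain $\bar I'_1=\bar I_1$. The ideal $\bar I_1$ is defined by a $P_1$-frame. We must check that the forms $\bar x'_i$ of the facets of $Q_1$ are a $Q_1$-frame.

Let $U'$ be a covertex of $Q_1$. Then $\bar I_1=\bar I'_1\subset(\bar x'_i:i\in U')$, so $\bar S/(\bar x'_i:i\in U')$ is a finitely generated $\kk$-module. This ring is the symmetric algebra of its linear part. That part must therefore vanish, since otherwise the ring would map onto a polynomial ring in one variable over a field. Thus the forms $\bar x'_i$, $i\in U'$, span $\bar S_1$. In particular $r(Q_1)\ge r(P_1)$. By symmetry equality holds, so these forms are a basis.
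\end{proof}

\begin{theorem}\label{thm:product}
A product $P_1\times\cdots\times P_s$ of simple polytopes is rigid if and only if every $P_j$ is rigid.
\end{theorem}

\begin{proof}
It suffices to treat indecomposable $P_j$. We have seen that the product $P$ supports a quasitoric manifold if and only if every factor does. If all $P_j$ are rigid and $P\sim Q$, then Proposition~\ref{prop:factors} gives $P\approx Q$. Conversely, let $P$ be rigid and $P_1\sim Q_1$. Then $P\sim Q_1\times P_2\times\dots\times P_s$, so these two products are combinatorially equivalent. Uniqueness of the indecomposable factors gives $P_1\approx Q_1$.
\end{proof}

\section{Rigidity of polytopes with few facets}

We first show how a linear form which occurs in both frames carries combinatorial information from $P$ to $Q$. The numerator of the multigraded Hilbert series of the face ring is
\begin{equation}\label{eq:Phi}
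\Phi_P(u)=\sum_{\tau\in K_P}u_\tau\prod_{i\notin\tau}(1-u_i)
=\sum_{\mathcal N}(-1)^{|\mathcal N|}\,u_{\bigcup\mathcal N},
\end{equation}
where $\mathcal N$ runs over all sets of missing faces. Given distinct facets $i_1,\dots,i_c$, let $\Psi_P(w,t)$ be obtained from $\Phi_P$ by putting $u_{i_a}=w_at$ for $1\le a\le c$ and $u_i=t$ for all other $i$.

\begin{lemma}\label{lem:common}
Let $I_P(x)=I_Q(x')$ over a field. Suppose that $x_{i_a}=x'_{j_a}$ for distinct facets $i_1,\dots,i_c$ of $P$ and distinct facets $j_1,\dots,j_c$ of $Q$. Then $\Psi_P=\Psi_Q$. Moreover, $i_a$ and $i_b$ are twins if and only if $j_a$ and $j_b$ are twins.
\end{lemma}

\begin{proof}
Let $\sigma\subset\{i_1,\dots,i_c\}$. Put $u_i=1$ for $i\in\sigma$ and $u_i=t$ otherwise. Then $\Phi_P$ becomes $(1-t)^r$ times the $h$-polynomial of the link of $\sigma$, or zero if $\sigma\notin K_P$. By Lemma~\ref{lem:basic}(2), in both cases this is $(1-t)^r$ times the Hilbert series of $S/(I:x_\sigma)$. So $\Psi_P$ and $\Psi_Q$ agree when every $w_a$ is $1$ or $t^{-1}$. They have degree at most one in each $w_a$, hence they are equal.

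The dimension of $S/(I:x_\sigma)$ is the number of vertices of $P$ lying on all facets in $\sigma$. By inclusion and exclusion, the number of vertices lying on neither $i_a$ nor $i_b$ depends only on $I$, $x_{i_a}$ and $x_{i_b}$. This number is zero exactly for twins.
\end{proof}

\begin{theorem}\label{thm:few}
Every simple $n$-polytope which has at most $n+3$ facets and supports a quasitoric manifold is rigid.
\end{theorem}

\begin{proof}
We prove that $P\sim_{\F_2}Q$ implies $P\approx Q$. Let $I=I_P(x)=I_Q(x')$ over $\F_2$. We use the classification by Gale diagrams; see \cite[Section 6.3]{Gr} and \cite[Section 2]{CP}. Either $P$ is a product of at most three simplices, or $r=3$ and the following holds for some $p\ge2$. The facets fall into $2p+1$ twin classes $T_i$, $i\in\Z/(2p+1)$, and the missing faces are the unions of $p$ consecutive classes. The first case is covered by Proposition~\ref{prop:factors}.

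In the second case $Q$ is of the same kind, with the same $p$, because $\dim V=2p+1$. Denote its classes by $T'_i$, and put $a_i=|T_i|$ and $a'_i=|T'_i|$. We must show that the cyclic sequences $(a_i)$ and $(a'_i)$ agree up to rotation and reflection.

There are only seven nonzero linear forms in three variables over $\F_2$. Different classes of one polytope have no form in common, so $p\le3$. Call a class of $P$ and a class of $Q$ \emph{matched} if they have a form in common. By Lemma~\ref{lem:common}, a class is matched with at most one other class. Let $c$ be the number of matched pairs. Choose a common form for each matched pair, and one form for each unmatched class. The chosen forms are distinct, so
\begin{equation}\label{eq:count}
c+2(2p+1-c)\le7 .
\end{equation}
We shall apply Lemma~\ref{lem:common} to facets carrying the chosen common forms, and write $w_i$ for the variable attached to $T_i$.

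\smallskip
\emph{The case $p=3$.} Here \eqref{eq:count} gives $c=7$. By \eqref{eq:Phi}, the minimal nonconstant monomials in $w$ which occur in $\Psi_P$ are the $w_iw_{i+1}w_{i+2}$, with coefficients $-t^{a_i+a_{i+1}+a_{i+2}}$. So the matching preserves the triples of consecutive classes and their total sizes. Each class is the complement of two disjoint such triples, so matched classes have equal size. Hence $P\approx Q$.

\smallskip
\emph{The case $p=2$.} Here $c\ge3$. With $Y_i=u_{T_i}$, formula \eqref{eq:Phi} reads
\[
\Phi_P=1-\sum_iY_iY_{i+1}+\sum_iY_{i-1}Y_iY_{i+1}-Y_1Y_2Y_3Y_4Y_5 .
\]
We use three matched pairs, chosen so that their classes in $P$ are consecutive whenever this is possible. Up to symmetry these classes are $T_1,T_2,T_3$ or $T_1,T_2,T_4$. Write $[\,\cdot\,]$ for the coefficient of a monomial in $w$ in $\Psi_P$. In the first position,
\begin{equation}\label{eq:123}
[w_1]=t^{a_5+a_1}(t^{a_4}-1),\qquad[w_2]=0,\qquad[w_3]=t^{a_3+a_4}(t^{a_5}-1).
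\end{equation}
In the second position,
\begin{equation}\label{eq:124}
\begin{aligned}
{}[w_1]&=-t^{a_5+a_1},&[w_4]&=t^{a_4}(t^{a_3+a_5}-t^{a_3}-t^{a_5}),\\
[w_2]&=-t^{a_2+a_3},&[w_1w_4]&=t^{a_4+a_5+a_1}.
\end{aligned}
\end{equation}
A variable with zero coefficient occurs only in \eqref{eq:123}, and there it identifies $T_2$. In \eqref{eq:124}, the class $T_4$ is identified by the fact that $[w_4]$ has more than one term. So after a rotation or reflection of the classes of $Q$, each of our three classes $T_i$ is matched with $T'_i$.

In the first position, \eqref{eq:123} determines $a_4,a_5,a_1,a_3$, and then $a_2$ is determined by $\sum a_i=m$. So $a_i=a'_i$ for all $i$.

In the second position, \eqref{eq:124} determines $a_4$, $a_5+a_1$, $a_2+a_3$ and the unordered pair $\{a_3,a_5\}$. If $a_3=a'_3$, then again $a_i=a'_i$ for all $i$. Otherwise, exchanging $P$ and $Q$ if necessary, we have
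\[
a_3=a'_5<a_5=a'_3 .
\]
Any four classes include three consecutive ones, so $c=3$. Thus equality holds in \eqref{eq:count}, and all seven forms have been chosen. A form occurring in $T_4$ cannot be the chosen form of another class of $P$, nor that of an unmatched class of $Q$. So all facets in $T_4$ carry the form chosen for $T_4$, and the same holds for $T'_4$. Put $y_i=x_{T_i}$ and $y'_i=x'_{T'_i}$. Since $a_4=a'_4$, we get $y_4=y'_4$. By Lemma~\ref{lem:basic}(2),
\[
I:y_4=(y_3,\,y_5,\,y_1y_2)=(y'_3,\,y'_5,\,y'_1y'_2).
\]
Add to $I$ the elements of this ideal of degree at most $a_3$. The result is
\[
(y_3,\ y_4y_5,\ y_5y_1,\ y_1y_2)=(y'_5,\ y'_3y'_4,\ y'_2y'_3,\ y'_1y'_2).
\]
The monomials $Y_4Y_5$, $Y_5Y_1$, $Y_1Y_2$ are the maximal minors of the matrix $\left(\begin{smallmatrix}Y_1&Y_4&0\\0&Y_2&Y_5\end{smallmatrix}\right)$ and generate an ideal of height two. Together with $Y_3$ they therefore define a Cohen--Macaulay subcomplex of $K_P$ of dimension $n-1$. The same holds for $Q$. By Lemma~\ref{lem:basic}(1), both displayed generating sets are minimal, so they have the same degrees.

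We know that $a_3=a'_5$, $a_4+a_5=a'_3+a'_4$ and $a_1+a_2=a'_1+a'_2$. Hence $a_5+a_1=a'_2+a'_3$, which gives $a'_2=a_1$. Therefore
\[
(a'_1,a'_2,a'_3,a'_4,a'_5)=(a_2,a_1,a_5,a_4,a_3),
\]
and this is a reflection of $(a_i)$.
\end{proof}

\section{Rigidity of face cuts}

The missing faces $N_1,\dots,N_s$ of a product of $s$ simplices partition its set of facets. Let $P$ be obtained by cutting off the intersection of a set $\sigma$ of facets. Then $K_P$ is the stellar subdivision at $\sigma$ of the join $\partial N_1*\cdots*\partial N_s$. Here a set also stands for the full simplex on it. Call the new facet $0$, and put $\sigma_i=\sigma\cap N_i$ and $B_i=N_i\setminus\sigma\ne\emptyset$.

A simplex with $\sigma_i=\emptyset$ splits off as a factor of $P$. Assume for now that all $\sigma_i$ are nonempty and that $s\ge3$. Then $r(P)=s+1$, and $P$ has the $2s+1$ missing faces
\begin{equation}\label{eq:mf}
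N_1,\dots,N_s,\qquad B_1\cup\{0\},\dots,B_s\cup\{0\},\qquad\sigma .
\end{equation}
So $P$ is indecomposable. It is determined by the multiset of pairs $(|N_i|,|B_i|)$.

\begin{lemma}\label{lem:CM}
Let $T\subset[s]$, and let $L_T$ consist of the faces of $K_P$ which contain no $B_i$ with $i\in T$. Then $L_T$ is Cohen--Macaulay of dimension $n-1$.
\end{lemma}

\begin{proof}
The star of $0$ is $L'=\{0\}*\partial\sigma*\partial B_1*\cdots*\partial B_s$. It is Cohen--Macaulay of dimension $n-1$ and equals $L_T$ for $T=[s]$.

Let $T\ne[s]$ and $\rho=\bigcup_{i\notin T}\sigma_i$. The join of the $\partial N_i$ with $i\notin T$ is a polytopal sphere, and its faces not containing $\rho$ form a ball $D$. Let $L''$ be the join of $D$, the simplex $\sigma\setminus\rho$, and the $\partial B_i$ with $i\in T$. This is a Cohen--Macaulay subcomplex of $L_T$ of dimension $n-1$.

A face of $L_T$ outside $L'$ contains some $B_j$ with $j\notin T$, so it contains neither $0$ nor $\sigma_j$. Hence $L_T=L'\cup L''$. The intersection
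\[
L'\cap L''=(\sigma\setminus\rho)*\partial\rho*\partial B_1*\cdots*\partial B_s
\]
is Cohen--Macaulay of dimension $n-2$. The exact sequence
\[
0\to\kk[L_T]\to\kk[L']\oplus\kk[L'']\to\kk[L'\cap L'']\to0
\]
shows that $\kk[L_T]$ has depth $n$.
\end{proof}

\begin{theorem}\label{thm:cut}
The polytope obtained from a product of simplices by cutting off any one proper face is rigid.
\end{theorem}

\begin{proof}
The polytope $P$ supports an equivariant blow-up of a product of projective spaces. We show that $P\sim_{\F_2}Q$ implies $P\approx Q$. By Proposition~\ref{prop:factors} we may assume that all $\sigma_i$ are nonempty. If $s\le2$, then $r\le3$ and the proof of Theorem~\ref{thm:few} applies. So let $s\ge3$ and $I=I_P(x)=I_Q(x')$ over $\F_2$. Then $Q$ is indecomposable and has $2s+1$ missing faces.

\smallskip
\emph{Step 1. Disjoint missing faces of $Q$.} Let $V_0=\{v\in V: vV=0\}$, with products taken in the Tor-algebra. This subspace is homogeneous for the multigrading of either polytope. So for each polytope it is spanned by some of the classes $e_N$.

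Apply Lemma~\ref{lem:basic}(3) to \eqref{eq:mf}. The set $N_i\cup B_j\cup\{0\}$ contains $B_i\cup\{0\}$, and $\sigma\cup B_i\cup\{0\}$ contains $N_i$. On the other hand, $N_i\cup N_j$ contains no third missing face, since $s\ge3$. So the only nonzero products are the $e_{N_i}e_{N_j}$ with $i\ne j$, and for $i<j$ they have distinct multidegrees. Thus the $e_{N_i}$ give a basis of $V/V_0$, and $\bigwedge^2(V/V_0)$ injects into $\Tor_2$.

Consequently $Q$ has exactly $s$ missing faces $N'_1,\dots,N'_s$ whose classes lie outside $V_0$. Their classes have nonzero pairwise products, so the $N'_i$ are pairwise disjoint.

\smallskip
\emph{Step 2. The form $x_0$ occurs in $x'$.} The kernel of the multiplication
\[
S_1\otimes V\to S_+I/S_+^2I
\]
consists of the linear parts of the syzygies of $I$. Let $\mathcal L$ be its image in $S_1\otimes V/V_0$. This space depends only on $I$. By Lemma~\ref{lem:basic}(1), it is spanned by the tensors $x_u\otimes e_{N_i}$ such that $M\setminus N_i=\{u\}$ for some missing face $M$ of $P$. The same description holds for $Q$.

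In \eqref{eq:mf} the only possibility is $M=B_i\cup\{0\}$, again because $s\ge3$. So $\mathcal L=x_0\otimes V/V_0$. It follows that for each $i$ there are a missing face $M_i$ and a facet $u_i$ of $Q$ with $M_i\setminus N'_i=\{u_i\}$ and $x'_{u_i}=x_0$.

By Lemma~\ref{lem:basic}, the ideal
\[
I:x_0=(x_{B_1},\dots,x_{B_s},x_\sigma)
\]
has $s+1$ minimal generators. If $u_1$ had a twin other than itself, then deleting $u_1$ from the missing faces of $Q$ would create no inclusions among them. The ideal $I:x'_{u_1}$ would then have $2s+1$ minimal generators. So $u_1$ has no such twin. Facets with equal forms are twins, hence all the $u_i$ are one facet $u$.

\smallskip
\emph{Step 3. The polytope $Q$ is a face cut.} We have $M_i=B'_i\cup\{u\}$, where $\emptyset\ne B'_i\subsetneq N'_i$, and $u$ lies in no $N'_i$. Besides the $N'_i$ and the $M_i$ there is one more missing face, which we call $\sigma'$.

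By \cite[Lemma 6.2]{CPS}, a simple polytope with a facet lying in only one missing face has a simplex factor. So every facet of $Q$ lies in at least two missing faces. Hence the facets of $Q$ are $u$ and the elements of the $N'_i$, and $\sigma'$ contains every $N'_i\setminus B'_i$.

If $\sigma'$ met some $B'_i$, then one suitable element from each $B'_j$ would give a set of $s$ facets meeting all missing faces. This is impossible, since $r(Q)=s+1$. If $\sigma'$ contained $u$, then the $(n-1)$-sphere $\partial N'_1*\cdots*\partial N'_s$ would be a proper subcomplex of the $(n-1)$-sphere $K_Q$. This is also impossible. Therefore $\sigma'=\bigcup_i(N'_i\setminus B'_i)$, and the missing faces of $Q$ have the form \eqref{eq:mf}.

\smallskip
\emph{Step 4. The sizes.} Put $b(t)=\sum_it^{|B_i|}$. The Hilbert series of $V_0$ is $tb(t)+t^{|\sigma|}$, and the minimal generators of $I:x_0$ are counted by $b(t)+t^{|\sigma|}$. These two polynomials determine $b(t)$ and $|\sigma|$. So $|\sigma|=|\sigma'|$, and the multisets $\{|B_i|\}$ and $\{|B'_i|\}$ coincide.

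For $d\ge0$, add to $I$ the elements of $I:x_0$ of degree at most $d$. The resulting ideal is $I_{L_T}(x)$, where $T=\{i:|B_i|\le d\}$. By Lemmas~\ref{lem:CM} and~\ref{lem:basic}(1), its minimal generators have degrees
\[
|\sigma|,\qquad |B_i|\quad(i\in T),\qquad |B_i|+1\ \text{ and }\ |N_i|\quad(i\notin T).
\]
The same ideal has the analogous description in terms of $Q$. Hence the multisets $\{|N_i|:|B_i|>d\}$ and $\{|N'_i|:|B'_i|>d\}$ coincide for every $d$. So the pairs $(|N_i|,|B_i|)$ and $(|N'_i|,|B'_i|)$ agree up to order, and $P\approx Q$.
\end{proof}

\section{Rigidity of polytopes with large missing faces}

We recall the wedge construction; see \cite{BBCG}. The wedge of $P$ at a facet $i$ is a simple polytope with one more facet and one more dimension. Its missing faces are obtained from those of $P$ by adding the new facet to each one containing $i$. A $P$-frame gives a frame of the wedge if the form $x_i$ is repeated.

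Let $x$ be a $P$-frame over $\Z$, and put $f=x_1\cdots x_m$ and $\partial=\partial/\partial z_1$. For $\Lambda=\Z/2^e$, write $S_\Lambda=S\otimes\Lambda$ and let $I_\Lambda$ be the image of $I_P(x)$ in $S_\Lambda$. The next lemma is an algebraic form of integration by parts in the residue formula for toric intersection numbers (compare \cite{SV}). The proof does not use that formula.

\begin{lemma}\label{lem:parts}
Let $q,b\in S_\Lambda$ be homogeneous of degrees $n+1$ and $n$. If $q\,\partial f=bf$, then $\partial q-b\in I_\Lambda$.
\end{lemma}

\begin{proof}
Take the wedge of $P$ at each of its $m$ facets. The repeated frame defines the ideal $J$ generated by the squares $x_N^2$. The top component of $S/J$ has degree $n+m$ and is freely generated by $fx_\tau$, where $\tau\in K_P$ is maximal. So multiplication by $f$ is an isomorphism $A_n\to(S/J)_{n+m}$, and it remains one after tensoring with $\Lambda$.

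Since $A_{n+1}=0$, we can write $q=\sum_Nc_Nx_N$. Write also $f=x_Nf_N$. Then
\[
f\cdot(\partial q-b)=f\,\partial q-q\,\partial f=\sum_Nx_N^2\,(f_N\,\partial c_N-c_N\,\partial f_N).
\]
The right side lies in $JS_\Lambda$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:large}
Let $P$ be a simple $n$-polytope with $m=n+r$ facets which supports a quasitoric manifold. If every set of facets with empty intersection has at least $(2^r-1)\lceil\log_2(m+1)\rceil$ members, then $P$ is rigid.
\end{theorem}

\begin{proof}
Put $e=\lceil\log_2(m+1)\rceil$ and $d=(2^r-1)e$. Let $I_P(x)=I_Q(x')$ over $\Z$, and put $f'=x'_1\cdots x'_m$. By hypothesis $d-1\le n$, and $I_\Lambda$ has no nonzero element of degree less than $d$.

We claim that each nonzero linear form over $\F_2$ occurs equally often among the reductions of the $x_i$ and among those of the $x'_i$. After an integral change of coordinates, we may assume that the form in question is $z_1$.

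Let $G$ be the $e$-th power of the product of all $2^r-1$ nonzero linear forms with coefficients $0$ and $1$. It has degree $d$. For each $i$, one of these forms equals $x_i+2\ell$ with $\ell\in S_1$, and its $e$-th power is divisible by $x_i$ in $S_\Lambda$. So in $S_\Lambda$ every $x_i$ divides $G$, and likewise every $x'_i$. Hence
\[
G\,\partial f=gf,\qquad G\,\partial f'=g'f'
\]
for some $g,g'\in S_\Lambda$ of degree $d-1$.

Let $h\in S_\Lambda$ have degree $n-d+1$. Applying Lemma~\ref{lem:parts} to $q=Gh$ for both frames, we find that $\partial(Gh)-gh$ and $\partial(Gh)-g'h$ lie in $I_\Lambda$. So $(g-g')h\in I_\Lambda$ for all such $h$. By Poincar\'e duality $g-g'\in I_\Lambda$, and therefore $g=g'$. As $G$ is nonzero modulo $2$, it is not a zero divisor in $S_\Lambda$. We conclude that
\begin{equation}\label{eq:log}
f'\,\partial f=f\,\partial f'\qquad\text{in }S_\Lambda .
\end{equation}

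Let $\mathcal O$ be the localization of $\Lambda[z_2,\dots,z_r]$ at the prime ideal $(2)$. It contains $\Lambda$. We work in the ring $\mathcal O((z_1))$ of formal Laurent series. Write $x_i=cz_1+\ell$, where $\ell$ does not involve $z_1$.

If $x_i\not\equiv z_1$ modulo $2$, then $\ell$ is a unit of $\mathcal O$, and $\partial x_i/x_i$ is a power series. If $x_i\equiv z_1$, then $c$ is a unit and $\ell$ is nilpotent, so
\[
\partial x_i/x_i=\sum_{j\ge0}(-\ell/c)^jz_1^{-j-1}
\]
is a finite sum with residue $1$. Thus $f$ is invertible, and the residue of $\partial f/f$ is the number of $i$ with $x_i\equiv z_1$, taken modulo $2^e$. The same holds for $f'$. By \eqref{eq:log} the two numbers are congruent modulo $2^e$. Both lie between $0$ and $m<2^e$, so they are equal. This proves the claim.

We can now number the facets of $Q$ so that $x_i\equiv x'_i$ modulo $2$ for all $i$. The last assertion of Lemma~\ref{lem:basic}(2), applied over $\F_2$, gives $K_P=K_Q$.
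\end{proof}

\begin{corollary}
Fix $r$. Among the combinatorial types of simple $n$-polytopes which have $n+r$ facets and support a quasitoric manifold, the proportion of non-rigid ones is $O(\log n/n)$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Reducing a frame modulo $2$ shows that such a polytope has at most $2^r-1$ twin classes. Define its \emph{pattern} to be the set of classes together with the missing faces, viewed as sets of classes. There are finitely many patterns. A polytope is determined by its pattern and the sizes of its classes.

Fix a pattern with $c$ classes which occurs. We may assume $c\ge2$, since $c=1$ gives a simplex. By taking wedges we can enlarge the classes arbitrarily, keeping $r$, the pattern and the existence of a frame. Each combinatorial type corresponds to at most $c!$ vectors of sizes. So for large $m$ the number of types with this pattern and $m$ facets is at least a positive constant times $m^{c-1}$.

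Every missing face contains a whole class. By Theorem~\ref{thm:large}, a non-rigid polytope therefore has a class of size $O(\log m)$. There are only $O(m^{c-2}\log m)$ such vectors of sizes. Summing over the patterns gives the result.
\end{proof}

\section{Small covers and the remaining cases}

The rings $S/I_P(x)$ over $\F_2$ are exactly the mod $2$ cohomology rings of small covers over $P$ \cite{DJ}. So $\sim_{\F_2}$ defines the variant of rigidity for small covers proposed in \cite[Section 8]{CPS}. Proposition~\ref{prop:factors} holds over $\F_2$, and Theorems~\ref{thm:few} and~\ref{thm:cut} were proved over $\F_2$. Thus Theorems~\ref{thm:product}, \ref{thm:few} and~\ref{thm:cut} remain true for small covers and their mod $2$ cohomology rings. The proof of Theorem~\ref{thm:large} uses the coefficients $\Z/2^e$ and does not apply to small covers.

Our results reduce the classification of rigid polytopes to indecomposable ones and complete it for $r\le3$. For $r\ge4$ they do not give a classification. In particular, we do not know whether the bound in Theorem~\ref{thm:large} can be replaced by one depending on $r$ alone.

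\end{document}
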